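\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Out}{\Diamond}
\newcommand{\In}{\Diamond^{-}}
\newcommand{\All}{\Gamma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}[1]{\mathbf 1[#1]}
\newcommand{\case}[1]{\textbf{\underline{#1}}}

\title{Decidability of Graph Neural Networks:\\ A Classification by Activation Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Satisfiability of graph neural networks (GNNs) with local sum aggregation is known to be decidable for eventually constant activation functions, and undecidable for ReLU. We show that eventual constancy is the exact border. We consider non-affine activation functions that are tame at infinity, as all o-minimal functions are, and keep the usual rationality assumption for the eventually affine ones. For each such function and each of four architectures, we determine whether satisfiability and universal satisfiability are decidable. The answer depends only on whether the function is eventually constant, eventually affine, or neither. The last class contains the sigmoid, tanh and GELU. There every problem is undecidable, even with local aggregation over outgoing edges only, and even with an arbitrarily large gap in the output. The classification also settles the open case of universal satisfiability for ReLU.
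\end{abstract}

\section{Introduction}

A graph neural network (GNN) assigns a vector of numbers to each vertex of a graph and updates it in a fixed number of layers. In each layer a vertex sums the vectors of its neighbors, applies an affine map, and passes every entry through an \emph{activation function}. Architectures differ in what can be summed: outgoing neighbors only, incoming neighbors as well, or also the whole graph. A threshold on the output turns the GNN into a classifier of vertices.

The first static question about a classifier is \emph{satisfiability}: does it accept some vertex of some graph? \emph{Universal satisfiability} asks for a graph all of whose vertices are accepted. Benedikt, Lu and Tan~\cite{BLT} proved that both problems are decidable for local GNNs with \emph{eventually constant} activations, such as truncated ReLU. For ReLU they proved satisfiability undecidable in general, but decidable for local GNNs that follow outgoing edges only.

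These results do not address smooth activations. They also suggest two hopes. Since the sigmoid is bounded and converges quickly, it might behave like truncated ReLU. Failing that, the outgoing-only restriction might restore decidability, as it does for ReLU. We show that both hopes are false, and extend the known results in four directions.

\begin{itemize}
\item \emph{From piecewise linear to smooth activations.} Satisfiability is undecidable for five-layer, local, outgoing-only GNNs with sigmoid, tanh, GELU, SiLU, softplus or ELU activation.
\item \emph{From examples to a classification.} Under a mild regularity condition at infinity, and with no bound on growth, we locate the decidability border for every non-affine activation (Theorem~\ref{thm:main}). In particular, the decidability theorem of~\cite{BLT} for local GNNs has a converse.
\item \emph{From satisfiability to universal satisfiability.} For local outgoing-only ReLU networks, universal satisfiability was left open in~\cite{BLT}. We prove it undecidable.
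\item \emph{From thresholds to gaps.} Suppose the activation is not eventually affine. Then no algorithm distinguishes GNNs whose output is never positive from GNNs whose output can be arbitrarily large at all vertices at once.
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:prelims} fixes the model and states the classification. Section~\ref{sec:curved} treats activations that are not eventually affine, and Section~\ref{sec:affine} those that are. Section~\ref{sec:discuss} lists what remains open. Undirected graphs are covered in the appendix.

\section{Related work}\label{sec:related}

\paragraph{Verification of GNNs.}
The closest work is~\cite{BLT}, whose model and problems we adopt. Nunn et al.~\cite{NSST} independently treated truncated ReLU with integer weights, and S\"alzer and Lange~\cite{SL} proved earlier undecidability results for other specifications. See~\cite{KL} for a recent survey.

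Besides the ReLU case above, \cite{BLT} left open the outgoing-only GNNs with global readout and eventually constant activations. Chernobrovkin et al.~\cite{CSST}, building on~\cite{BBR}, settled this for truncated ReLU with integer weights. Benedikt, Lu, Perry and Tan~\cite{BLPT} also decide the relevant outgoing-only logic, as well as truncated ReLU networks that keep local and global aggregation in separate layers. We give a short proof for the outgoing-only case, but do not claim it as new.

\paragraph{The role of the activation function.}
Barcel\'o et al.~\cite{BGL} compare the expressiveness of ReLU with that of eventually constant activations. Kojelis and Lutz~\cite{KoL} relate the distinguishing power of sigmoid-like GNNs with rational weights to Schanuel's conjecture. For feed-forward networks, Isac et al.~\cite{Isac} tie verification with smooth activations to Tarski's exponential function problem, whose decidability they record as open. Our results are unconditional. We know of no earlier undecidability result for sigmoid or tanh GNNs with exact arithmetic.

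\paragraph{Techniques.}
Extracting products from finite differences of an activation is a standard device in approximation theory~\cite{LLPS}. Using a polynomial penalty to force real quantities close to a discrete set follows Hatami and Norine~\cite{HN}. Coding counter machines by affine maps is due to Minsky and Conway~\cite{Min,Con}. The arguments of Sections~\ref{sec:diophantine} and~\ref{sec:decidable} adapt those of~\cite{BLT,BBR}.

\section{Preliminaries}\label{sec:prelims}

A \emph{graph} has a finite nonempty vertex set $V$, directed edges $E\subseteq V\times V$ (self-loops are allowed), and finitely many \emph{colors} $U\subseteq V$. Colors may overlap, and we identify them with their indicator functions. A graph is \emph{undirected} if $E$ is symmetric. We write $\ind{\varphi}$ for the truth value of $\varphi$. For a function $h$ on $V$, put
\[
\Out h(v)=\sum_{(v,u)\in E}h(u),\qquad
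\In h(v)=\sum_{(u,v)\in E}h(u),\qquad
\All h(v)=\sum_{u\in V}h(u).
\]

\paragraph{Graph neural networks.}
Fix a function $\sigma:\R\to\R$.

\begin{definition}
A \emph{$\sigma$-GNN} with $L$ layers computes feature vectors $\xi^{(0)},\dots,\xi^{(L)}$ at every vertex. The vector $\xi^{(0)}$ lists the colors. For $1\le \ell<L$,
\[
\xi^{(\ell)}=\sigma\Bigl(C^{(\ell)}\xi^{(\ell-1)}+A^{(\ell)}_{\rm out}\Out\xi^{(\ell-1)}+A^{(\ell)}_{\rm in}\In\xi^{(\ell-1)}+R^{(\ell)}\All\xi^{(\ell-1)}+b^{(\ell)}\Bigr),
\]
where the matrices and biases are rational and $\sigma$ acts entrywise. The \emph{output} $\xi^{(L)}$ is a single number, given by the same formula without $\sigma$. A vertex is \emph{accepted} if its output is at least $1/2$.
\end{definition}

In the terminology of~\cite{BLT}, the last layer uses the identity or, equivalently, the step function $\ind{x\ge 1/2}$. Remark~\ref{rem:last} covers networks whose last layer also applies $\sigma$.

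\paragraph{Architectures and verification problems.}
A GNN is \emph{local} (prefix $\cL$) if it does not use $\All$, and \emph{outgoing-only} (prefix $\cO$) if it does not use $\In$. So $\cO\cL\sigma$-GNNs form the smallest of four classes. A GNN is \emph{satisfiable} if it accepts some vertex of some graph. It is \emph{universally satisfiable} if it accepts all vertices of some graph. In both decision problems $\sigma$ is fixed and the GNN is the input.

\paragraph{Classes of activation functions.}
We call $\sigma$ \emph{eventually affine} if, for some $T$, it is affine on $(-\infty,-T]$ and affine on $[T,\infty)$. It is \emph{eventually constant} if it is constant on each of these half-lines.

\begin{definition}
A function $\sigma$ is \emph{tame at $+\infty$} if for each $m\ge0$ there is a half-line $(T,\infty)$ on which $\sigma$ is $C^m$ and $\sigma^{(m)}$ is everywhere positive, everywhere negative, or identically zero. It is \emph{tame} if $\sigma(x)$ and $\sigma(-x)$ are both tame at $+\infty$. It is \emph{admissible} if either
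\begin{enumerate}
\item it is tame and not eventually affine, or
\item it is eventually affine, and its restriction to $\Q$ is rational-valued, computable and not affine.
\end{enumerate}
\end{definition}

Rationality and computability in (2) are the standing assumptions of~\cite{BLT}. Eventually affine functions are clearly tame. So is every function definable in an o-minimal expansion of the real field~\cite{vdD}. By~\cite{Sp}, this includes all functions built from algebraic operations, $\exp$, $\log$, $\arctan$, the error function, and finite case distinctions by inequalities.

\paragraph{Building GNNs.}
A \emph{signal of level $\ell$} is a rational linear combination of entries of $\xi^{(\ell)}$. A function is \emph{derived} from $\sigma$ if it is a finite sum $\sum_j\alpha_j\sigma(\beta_jx+\gamma_j)$ with rational $\alpha_j,\beta_j,\gamma_j$. Suppose $g$ is derived, $h_0,\dots,h_3$ are signals of level $\ell$, and $b\in\Q$. Then finitely many new entries in layer $\ell+1$ make
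\[
g(h_0+\Out h_1+\In h_2+\All h_3+b)
\]
a signal of level $\ell+1$. We describe GNNs by listing their signals.

Let $x_1,\dots,x_m\ge0$, and let $g$ be $C^m$ on $J=[y,y+\sum_i x_i]$. The mixed finite difference of $g$ is an iterated integral of $g^{(m)}$. Hence, for some $\zeta\in J$,
\begin{equation}\label{eq:diff}
\Delta_g(y;x_1,\dots,x_m):=\sum_{I\subseteq\{1,\dots,m\}}(-1)^{m-|I|}\,g\Bigl(y+\sum_{i\in I}x_i\Bigr)=x_1\cdots x_m\,g^{(m)}(\zeta).
\end{equation}

\paragraph{Undecidable problems.}
We reduce from two problems.

By Matiyasevich's theorem~\cite{Mat}, there is a fixed integer polynomial $P(a,x_1,\dots,x_k)$ for which it is undecidable, given $a\in\N$, whether $P_a:=P(a,\cdot)$ has a zero in $\N^k$. We call $a$ \emph{positive} if it does. Let $d\ge1$ be the degree of $P$, and put $e=2d+2$ and $D=3e$.

A \emph{two-counter machine} has states $0,\dots,\nu-1$ and starts in state $0$ with both counters zero. Each state carries one instruction: ``increment counter $j$ and go to $q'$'', ``if counter $j$ is zero go to $q''$, else decrement it and go to $q'$'', or ``halt''. The machine is \emph{positive} if it halts, which is undecidable~\cite{Min}.

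\subsection{Summary of results}

\begin{theorem}\label{thm:main}
For every admissible $\sigma$, the decidability of satisfiability and universal satisfiability of $\sigma$-GNNs is as shown in Table~\ref{tab:main}. In particular, for local $\sigma$-GNNs each of the two problems is decidable if and only if $\sigma$ is eventually constant.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c|c}
 & \multicolumn{2}{c|}{Local} & \multicolumn{2}{c}{Global}\\
 & Outgoing-only & Bidirectional & Outgoing-only & Bidirectional\\\hline
\multicolumn{5}{c}{\emph{Satisfiability}}\\\hline
Eventually constant & D \cite{BLT} & D \cite{BLT} & D (\ref{thm:og}) & U (\ref{thm:dioph})\\
Other eventually affine & D (\ref{thm:ol}) & U (\ref{thm:dioph}) & U (\ref{thm:dioph}) & U (\ref{thm:dioph})\\
Not eventually affine & U (\ref{thm:gap}) & U (\ref{thm:gap}) & U (\ref{thm:gap}) & U (\ref{thm:gap})\\\hline
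\multicolumn{5}{c}{\emph{Universal satisfiability}}\\\hline
Eventually constant & D \cite{BLT} & D \cite{BLT} & D (\ref{thm:og}) & U (\ref{thm:dioph})\\
Other eventually affine & U (\ref{thm:univ}) & U (\ref{thm:dioph}) & U (\ref{thm:dioph}) & U (\ref{thm:dioph})\\
Not eventually affine & U (\ref{thm:gap}) & U (\ref{thm:gap}) & U (\ref{thm:gap}) & U (\ref{thm:gap})
\end{tabular}
\caption{Decidable (D) and undecidable (U) cases, with the theorem proving each.}\label{tab:main}
\end{table}

The first class contains truncated ReLU, ReLU6 and hard tanh. The second contains ReLU, leaky ReLU with rational slope, and hard swish. The third contains the sigmoid, tanh, softsign, softplus, ELU, SiLU, GELU, squared ReLU and $\exp$.

We quote one result on GNNs~\cite[Section 4.1 and appendix]{BLT}: \emph{for local GNNs whose activations are computable, eventually constant functions $\Q\to\Q$, satisfiability and universal satisfiability are decidable, over directed and over undirected graphs.} All other entries are proved below.

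\begin{remark}\label{rem:last}
Suppose $T>0$ is rational, $\sigma<1/2$ on $(-\infty,-T]$, and $\sigma\ge1/2$ on $[T,\infty)$. This holds for ReLU, the sigmoid, tanh and GELU, among others. Our reductions only need to separate outputs $x\le0$ from outputs $x\ge1$. Replacing $x$ by $\sigma(2Tx-T)$ therefore gives the same undecidability results with $\sigma$ in every layer.
\end{remark}

\section{Undecidability for GNNs with activation functions that are not eventually affine}\label{sec:curved}

The following theorem gives the third row of both halves of Table~\ref{tab:main}. It uses only one end of $\sigma$, and it does not assume that $\sigma$ is computable.

\begin{theorem}\label{thm:gap}
Suppose that $\sigma(x)$ or $\sigma(-x)$ is tame at $+\infty$ and is not affine on any half-line $[T,\infty)$. Then there is a computable map from the instances of one of the two problems above to $\cO\cL\sigma$-GNNs with a fixed number of layers, such that:
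\begin{enumerate}
\item for a negative instance, the output is at most $0$ at every vertex of every graph;
\item for a positive instance and every $B$, there is an undirected graph in which every vertex has output at least $B$.
\end{enumerate}
If at that end $\sigma$ has polynomial growth and is not eventually a polynomial, then five layers suffice.
\end{theorem}

Since $\sigma(-x)$ and $-\sigma(x)$ are derived from $\sigma$, we may assume that the end in question is $+\infty$, and we may change the sign of $\sigma$. The reduction will use finitely many rational constants that depend only on $\sigma$ and $P$.

\subsection{Detectors and rates of growth}

It is enough to produce a positive value, however small, at a single vertex. A vertex is \emph{uncolored} if it belongs to no color.

\begin{definition}
A \emph{detector} for an instance is a signal $o$ of an $\cO\cL\sigma$-GNN with the following properties.
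\begin{itemize}
\item[(D1)] Every signal to which $\Out$ is applied in computing $o$ vanishes at uncolored vertices.
\item[(D2)] If the instance is negative, then $o\le0$ at every vertex of every graph.
\item[(D3)] If it is positive, then some undirected graph without self-loops has an uncolored vertex $v$ that is adjacent to all other vertices and satisfies $o(v)>0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:amplify}
If $o$ is a detector, the GNN with output $\Out o$ has properties (1) and (2) of Theorem~\ref{thm:gap}.
\end{lemma}

\begin{proof}
Property (1) follows from (D2). For (2), take the graph from (D3) and replace $v$ by a clique of $M$ uncolored copies, each adjacent to all remaining vertices. No vertex changes its colored neighbors. By (D1) and induction on the layers, the old vertices keep their features and each copy has the features of $v$. Every vertex now has output at least $(M-1)\,o(v)-\sum_{u\ne v}|o(u)|$, which tends to infinity with $M$.
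\end{proof}

The construction of a detector depends on how fast $\sigma$ grows.

\begin{lemma}\label{lem:cases}
After changing the sign of $\sigma$ if necessary, one of the following holds.
\begin{itemize}
\item[(a)] \emph{(Bounded.)} Some derived $f$ is increasing and $C^{D+2}$ on $[0,\infty)$, with $f(0)=0$ and $f\le1$ there, and none of $f',\dots,f^{(D+1)}$ has a zero in $[0,\infty)$.
\item[(b)] \emph{(Slow.)} For some composition $g$ of copies of $\sigma$ and some $c\in\N$, the function $\gamma=g^{(2d)}$ is continuous, positive and nondecreasing on $[c,\infty)$, and $\liminf_{y\to\infty,\,y\in\N}\gamma(y+h)/\gamma(y)=1$ for every $h\in\N$.
\item[(c)] \emph{(Fast.)} Some derived $g$ is $C^2$ on $[0,\infty)$ and satisfies $g,g',g''\ge1$ and $g(x+1)\ge2g(x)$ there.
\end{itemize}
If $\sigma$ has polynomial growth and is not eventually a polynomial, then (a) holds.
\end{lemma}

\begin{proof}
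Suppose some derivative vanishes on a half-line. There $\sigma$ is a polynomial of degree at least $2$, and we may take its leading coefficient to be positive. A sufficiently long composition of copies of $\sigma$ is then eventually a polynomial of degree above $2d$ with positive leading coefficient. This gives (b).

From now on every derivative is eventually nonzero, so every derivative is eventually monotone. Suppose $\sigma^{(p)}$ is bounded near $+\infty$ for some $p\ge0$. Let $f_0(x)=\Delta_\sigma(x;1,\dots,1)$, with $p$ ones. By~\eqref{eq:diff}, for large $x$ the number $f_0^{(m)}(x)$ is a value of $\sigma^{(p+m)}$ on $[x,x+p]$. So for a large integer $c$ and a suitable rational $\alpha$, the function $f(x)=\alpha\,(f_0(c+x)-f_0(c))$ satisfies (a).

Otherwise every derivative tends to $+\infty$ or $-\infty$, and $\sigma$ outgrows every polynomial. Each derivative has the same limit as the next one, so we may assume that all the limits are $+\infty$. Put $\gamma=\sigma^{(2d)}$, and suppose that (b) fails for $g=\sigma$. Then there are $h,c\in\N$ and $\eta>0$ with $\gamma(y+h)\ge(1+\eta)\gamma(y)$ for all integers $y\ge c$. Enlarge $c$ so that $\gamma,\gamma',\gamma''$ are continuous and at least $1$ on $[c,\infty)$. Choose $j$ with $(1+\eta)^j\ge2$, and let $H=jh+1$. For real $y\ge c$,
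\[
\gamma(y+H)\ge\gamma(\lceil y\rceil+jh)\ge2\gamma(y).
\]
Thus (c) holds for
\[
g(x)=\Delta_\sigma(c+Hx;1,\dots,1)=\int_{[0,1]^{2d}}\gamma(c+Hx+t_1+\dots+t_{2d})\,dt.\qedhere
\]
\end{proof}

\subsection{The bounded case}

This case contains the sigmoid. A bounded activation cannot pass on a large integer $N$. It can pass on $N\varepsilon$ for a tiny $\varepsilon$, and finite differences multiply tiny numbers with small relative error.

A vertex obtains $N\varepsilon$ by summing over $N$ neighbors that each hold $\varepsilon$. In an outgoing-only network, however, it cannot tell its neighbors which $\varepsilon$ to use. It must check their agreement afterwards, and three power sums suffice for this.

Call $R=(R_{i,j})_{1\le i\le k,\,1\le j\le3}$ a \emph{moment point} if $R_{i,j}=\sum_u t_{i,u}^{\,j}$ for some finite families of reals $t_{i,u}\ge0$.

\begin{lemma}\label{lem:moments}
From $a$ one can compute an integer polynomial $\Phi_a(R)$ of degree at most $e$ such that:
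\begin{enumerate}
\item if $N\in\N^k$ and $P_a(N)=0$, then $\Phi_a=1$ at the point $R_{i,j}=N_i$;
\item if $a$ is negative, then $\Phi_a\le0$ at every moment point.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x_i=R_{i,1}$, and let $\|P_a\|$ be the sum of the absolute values of the coefficients of $P_a$. Put
\begin{gather*}
Y=\sum_i x_i\,(R_{i,1}-2R_{i,2}+R_{i,3}),\qquad T=1+2\sum_i x_i,\\
\Phi_a=1-2P_a(x)^2-8d^2\|P_a\|^2\,T^{2d}\,Y .
\end{gather*}
Property (1) holds because $Y=0$ at that point.

At a moment point we have $Y=\sum_i x_i\sum_u t_{i,u}(1-t_{i,u})^2$. Let $n_i$ be the number of $u$ with $t_{i,u}\ge1/2$, so that $n_i\le2x_i$. Every $t\ge0$ satisfies $|t-\ind{t\ge1/2}|\le2t|1-t|$. By Cauchy--Schwarz,
\[
|x_i-n_i|\le2\sum_u t_{i,u}|1-t_{i,u}|\le2\sqrt Y .
\]
Both $x$ and $n$ lie in $[0,T]^k$, where $\sum_i|\partial_iP_a|\le d\|P_a\|T^d$. Hence
\[
|P_a(n)|\le|P_a(x)|+2d\|P_a\|T^d\sqrt Y .
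\]
Squaring and using $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$ gives $\Phi_a\le1-P_a(n)^2$. If $a$ is negative, $P_a(n)$ is a nonzero integer, and (2) follows.
\end{proof}

\begin{lemma}\label{lem:bounded}
In case (a), one can compute from $a$ a detector of level $4$.
\end{lemma}

\begin{proof}
All implied constants in this proof depend only on $f$ and $P$, and not on $a$ or the graph.

For $1\le m\le D+1$, let $\pi_m(x_1,\dots,x_m)=\pm\Delta_f(0;x_1,\dots,x_m)$, where the sign is that of $f^{(m)}$. Let $\kappa_m=|f^{(m)}(0)|$. Note that $\pi_1=f$. Since $\log|f^{(m)}|$ is Lipschitz on $[0,m]$, equation~\eqref{eq:diff} gives
\begin{equation}\label{eq:prod}
\pi_m(x_1,\dots,x_m)=\kappa_m\,x_1\cdots x_m\,\exp\bigl(O(\max_i x_i)\bigr)\qquad\text{on }[0,1]^m .
\end{equation}

\case{Construction.}
The colors are $Z,U_1,\dots,U_k$, and $U_0$ denotes the constant $1$. For $0\le i\le k$ and $1\le j\le3$, the signals of levels $1$, $2$ and $3$ are
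\begin{align*}
y_i&=f(\Out Z+U_i)-f(\Out Z),\\
p_{i,j}&=\pi_j(y_i,\dots,y_i),\\
s_{i,j}&=f(X_{i,j}),\qquad\text{where $X_{0,j}=p_{0,j}$ and $X_{i,j}=\Out p_{i,j}$ for $i\ge1$.}
\end{align*}
Then $0<y_0\le1$ and $y_i=U_iy_0$. Also $p_{i,j}\ge0$, $0\le s_{i,j}\le1$ and $s_{0,j}>0$. The only aggregated signals are $Z$ and the $p_{i,j}$ with $i\ge1$, so (D1) holds.

For the analysis, define
\[
\rho_{i,j}=\frac{s_{i,j}}{s_{0,j}}\quad(i\ge1),\qquad
\Pi=s_{0,1}s_{0,2}s_{0,3},\qquad
\mu=\sum_{i=0}^k\sum_{j=1}^3s_{i,j}.
\]
Let $M$ range over all monomials of degree at most $e$ in $3k$ variables. Write $\Phi_a=\sum_M\lambda_MM$, and put $\Lambda=\max_M|\lambda_M|$ and $W=\sum_MM(\rho)$.

The quantity $\Pi^eM(\rho)$ is a product of exactly $D=3e$ of the signals $s_{i,j}$, with repetitions. Let $\mathbf s_M$ be the list of these factors. The detector is
\[
o=\sum_M\lambda_M\,\pi_D(\mathbf s_M)\;-\;K\sum_M\sum_{i=0}^k\sum_{j=1}^3\pi_{D+1}(s_{i,j},\mathbf s_M),
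\]
where the integer $K$ is chosen below. We have $\mu\le3(k+1)$, so $\exp(O(\mu))=1+O(\mu)$. By~\eqref{eq:prod}, at every vertex
\begin{equation}\label{eq:o}
\frac{o}{\kappa_D\Pi^e}=\Phi_a(\rho)+\theta_1\Lambda\mu W-\theta_2K\mu W,
\qquad |\theta_1|\le C,\quad \frac1C\le\theta_2\le C,
\end{equation}
for an integer constant $C$.

\case{The ratios approximate a moment point.}
Fix a vertex $v$ and let $\varepsilon=y_0(v)$. Let $R$ be the moment point with $t_{i,u}=y_i(u)/\varepsilon$, where $u$ ranges over the out-neighbors of $v$. We claim that
\begin{equation}\label{eq:ratio}
\mu\le f(1)\quad\Longrightarrow\quad\rho_{i,j}=R_{i,j}\exp(O(\mu)).
\end{equation}
Indeed, $f(X_{i,j})\le\mu\le f(1)$ forces $X_{i,j}\le1$. By~\eqref{eq:prod} with $m=1$, we get $X_{i,j}=O(\mu)$ and $s_{i,j}=\kappa_1X_{i,j}\exp(O(\mu))$.

For $i\ge1$ and each out-neighbor $u$, we have $f(y_i(u))=p_{i,1}(u)\le X_{i,1}$, so $y_i(u)=O(\mu)$. Likewise $\varepsilon=O(\mu)$. Now apply~\eqref{eq:prod} to each summand of $X_{i,j}$. The summands are nonnegative, so
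\[
X_{i,j}=\kappa_j\varepsilon^jR_{i,j}\exp(O(\mu))\quad(i\ge1),\qquad
X_{0,j}=\kappa_j\varepsilon^j\exp(O(\mu)).
\]
Dividing cancels the unknown constants and proves~\eqref{eq:ratio}.

\case{Suppose $a$ is negative.}
If $\mu\le f(1)$, then~\eqref{eq:ratio} gives $M(R)=M(\rho)(1+O(\mu))$ for all $M$. Hence $\Phi_a(\rho)=\Phi_a(R)+O(\Lambda\mu W)$, and $\Phi_a(R)\le0$ by Lemma~\ref{lem:moments}. If $\mu>f(1)$, then $\Phi_a(\rho)\le\Lambda W\le\Lambda\mu W/f(1)$.

After enlarging $C$, we have $\Phi_a(\rho)\le C\Lambda\mu W$ in both cases. Set $K=2C^2\Lambda$, which is computable from $a$. Then~\eqref{eq:o} gives $o\le0$.

\case{Suppose $P_a(N)=0$ with $N\in\N^k$.}
Take $n$ vertices of color $Z$ and, for each $i\ge1$, a further $N_i$ vertices of color $U_i$. Join each of the latter to all $Z$-vertices. Add an uncolored vertex $v$ adjacent to all others.

The vertex $v$ and all $U_i$-vertices have $y_0=\varepsilon=f(n+1)-f(n)$. So at $v$ we have $R_{i,j}=N_i$ and $X_{i,j}=N_iX_{0,j}$. Let $n\to\infty$. As $f$ is bounded and increasing, $\varepsilon\to0$, and therefore $\mu\to0$. By~\eqref{eq:ratio}, $\rho\to R$, so $W$ stays bounded. The right side of~\eqref{eq:o} tends to $\Phi_a(R)=1$. Thus $o(v)>0$ for large $n$.
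\end{proof}

\subsection{The slowly growing case}

Here finite differences multiply integers directly, with small relative error, if the base point is far enough out. Two different base points make all errors point downwards.

\begin{lemma}\label{lem:slow}
In case (b), one can compute from $a$ a detector whose level does not depend on $a$.
\end{lemma}

\begin{proof}
With colors $Z,U_1,\dots,U_k$, put
\[
N_0=1,\qquad N_i=\Out U_i,\qquad y=c+\Out Z,\qquad S=2d(N_0+\dots+N_k).
\]
Write $F=1-2P_a(N_1,\dots,N_k)^2$ as $\sum_M\lambda_MM$, where each $M$ is a product of exactly $2d$ of the $N_0,\dots,N_k$. Let $\mathbf N_M$ list these factors, and define
\[
o=\sum_{\lambda_M>0}\lambda_M\,\Delta_g(y;\mathbf N_M)+\sum_{\lambda_M<0}\lambda_M\,\Delta_g(y+S;\mathbf N_M).
\]
Only colors are aggregated, so (D1) holds. Write $F=F_+-F_-$, separating the terms by the sign of $\lambda_M$. Since $\gamma$ is nondecreasing, \eqref{eq:diff} gives
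\[
\gamma(y)F_+-\gamma(y+2S)F_-\ \le\ o\ \le\ \gamma(y+S)F .
\]
If $a$ is negative, then $F\le-1$, so $o<0$.

If $P_a(N)=0$, take a star with an uncolored center, $N_i$ leaves of color $U_i$, and $y-c$ leaves of color $Z$. At the center, $F_+=F_-+1$, and $S,F_+,F_-$ do not depend on $y$. Choose the integer $y$ so that $\gamma(y+2S)/\gamma(y)$ is close enough to $1$. Then $o>0$ at the center.
\end{proof}

\subsection{The fast growing case}

Now two layers produce values so far apart that a short sum of them determines its large terms. A vertex can then compare two multisets of machine configurations held by its neighbors.

\begin{lemma}\label{lem:fast}
In case (c), one can compute from a two-counter machine a detector of level $3$.
\end{lemma}

\begin{proof}
Let $\hat g=g\circ g$, and for $n\in\N$ let $\tau(n)=\hat g(n+1)-\hat g(n)$. Since $g(n)\ge2^n$, we have $g(n+1)\ge g(n)+2^n$, and so $\hat g(n+1)\ge2^{2^n}\hat g(n)$. It follows that
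\begin{equation}\label{eq:sparse}
\tau(n)\ge1,\qquad\text{and}\qquad \tau(n)\ge n\,\hat g(n)\ge n\,\tau(n')\quad\text{for all }n'<n .
\end{equation}

\case{Construction.}
For $w$ coprime to $6$, the \emph{$w$-code} of a configuration $(q,c_1,c_2)$ is $\nu\,2^{c_1}3^{c_2}w+q$. It is at least $w$. We translate each instruction into \emph{rules}, whose two sides are affine in a parameter $m\in\N$. Let $p=2$ or $p=3$ according to the counter used in state $q$.
\begin{itemize}
\item An increment gives the rule $\nu m+q\mapsto\nu pm+q'$.
\item A test gives $\nu pm+q\mapsto\nu m+q'$ and, for $0<i<p$, the rules $\nu(pm+i)+q\mapsto\nu(pm+i)+q''$.
\item A halting state gives a rule with left side $\nu m+q$ and no right side.
\end{itemize}
Write $\alpha_r(m)$ and $\beta_r(m)$ for the left and right sides of rule $r$. Every $w$-code equals $\alpha_r(m)$ for exactly one pair $(r,m)$. Unless the configuration is halting, $\beta_r(m)$ is the $w$-code of its successor.

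Use a color $Z$ and one color $U_r$ for each rule. Put $m=\Out Z$, $N=\sum_r\Out U_r$ and $w=6N+5$. The function
\[
U_r\,\tau(\alpha_r(m))=\hat g(\alpha_r(m)+U_r)-\hat g(\alpha_r(m))
\]
is a signal of level $2$. So are $U_r\,\tau(\beta_r(m))$ and $\tau(\nu w)$. Define
\begin{gather*}
A=\Out\sum_rU_r\,\tau(\alpha_r(m)),\qquad
A'=\tau(\nu w)+\Out\sum_{r\text{ not halting}}U_r\,\tau(\beta_r(m)),\\
o=\eta-\Bigl(g(A)+g(A')-2g\bigl(\tfrac{A+A'}2\bigr)\Bigr),
\end{gather*}
where $\eta$ is a rational multiple of $g(0)$ with $0<\eta<1/16$. Property (D1) holds. Since $A,A'\ge0$ and $g''\ge1$, we have $o\le\eta-(A-A')^2/4$.

\case{Suppose the machine does not halt.}
Fix a vertex $v$, with its values $N$ and $w$. There are $N$ pairs $(u,r)$ in which $u$ is an out-neighbor of $v$ with color $U_r$. Call $\alpha_r(m(u))$ the \emph{source} of the pair and $\beta_r(m(u))$, if it exists, the \emph{target}. Then $A-A'=\sum_n\theta_n\tau(n)$, where
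\[
\theta_n=\#\{\text{pairs with source }n\}-\#\{\text{pairs with target }n\}-\ind{n=\nu w}.
\]
In particular $\sum_n|\theta_n|\le2N+1\le w/2$.

Let $S$ be the set of $w$-codes of the configurations in the run. It contains $\nu w$, and every pair with source in $S$ has a target in $S$. Hence $\sum_{n\in S}\theta_n\le-1$. The largest $n$ with $\theta_n\ne0$ therefore exists and is at least $w$. By~\eqref{eq:sparse},
\[
|A-A'|\ge\tau(n)-\frac w2\cdot\frac{\tau(n)}n\ge\frac12 .
\]
So $o(v)\le\eta-1/16<0$.

\case{Suppose the machine halts.}
Let the run have $N$ configurations, and put $w=6N+5$. Take a large set of vertices of color $Z$. For each configuration of the run, with $w$-code $\alpha_r(m)$, add a vertex of color $U_r$ adjacent to exactly $m$ of the $Z$-vertices. Finally add an uncolored vertex $v$ adjacent to all others. At $v$ we have $A=A'$, so $o(v)=\eta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
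By Lemma~\ref{lem:cases}, one of Lemmas~\ref{lem:bounded}, \ref{lem:slow} and~\ref{lem:fast} supplies detectors. Lemma~\ref{lem:amplify} adds one output layer. In case (a) this makes five layers.
\end{proof}

\section{GNNs with eventually affine activation functions}\label{sec:affine}

Throughout this section $\sigma$ is admissible and eventually affine. All features are then rational, and so are the coefficients of the two affine tails. In place of approximate products, we now have exact tests.

\begin{lemma}\label{lem:tests}
Some derived function $z$ satisfies $z(x)=\ind{x=0}$ for all $x\in\Z$. If $\sigma$ is not eventually constant, some derived function $\iota$ satisfies $\iota(x)=x$ for all $x\ge0$.
\end{lemma}

\begin{proof}
For rational $h$, the function $g_h(x)=\sigma(x+h)-\sigma(x)$ is eventually constant. Its value near $+\infty$ is $\alpha h$, where $\alpha$ is the slope of the right tail. If every $g_h$ were constant on $\Q$, then $\sigma$ would be affine on $\Q$. So some $g=g_h$ is not constant on $\Q$. Let $g_-$ and $g_+$ be its values near $-\infty$ and $+\infty$, and let $M$ be a large integer.

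If $g_-\ne g_+$, take $g(Mx+M/2)-g(Mx-M/2)$. If $g_-=g_+$, choose $b\in\Q$ with $g(b)\ne g_+$ and take $g(b+Mx)-g(M)$. In both cases the function is a nonzero rational at $0$ and vanishes at all other integers. Rescaling gives $z$.

For $\iota$, shift, rescale and, if needed, reflect a tail of nonzero slope.
\end{proof}

With $z$, one layer tests any integer linear equation among integer-valued signals and their aggregates. On Boolean signals, $z(x)$ is negation, $z(x+y-2)$ is conjunction, and $z(x-1)$ copies $x$ to the next layer. With $\iota$, we can also keep sums and aggregates of $\N$-valued signals for use in any later layer. Every condition below is built from these operations. The GNN outputs $1$ if the condition holds and $0$ otherwise.

\subsection{Undecidability of universal satisfiability for local outgoing-only GNNs}

\begin{theorem}\label{thm:univ}
If $\sigma$ is not eventually constant, universal satisfiability of $\cO\cL\sigma$-GNNs is undecidable. In particular, this holds for ReLU.
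\end{theorem}

The counter machine reduction in~\cite{BLT} inspects incoming edges to keep the simulated run from entering a cycle. We add a third counter that serves as a clock.

\begin{proof}
Given a two-counter machine, use colors $S,C_0,C_1,C_2$ and $Q_0,\dots,Q_{\nu-1}$. Put $a_j=\Out C_j$ and $\mathit{live}=\ind{a_0+a_1+a_2\ne0}$. A vertex $v$ is accepted if all of the following hold.
\begin{enumerate}
\item $\Out S(v)\ne0$.
\item If $v$ has color $S$, then it has color $Q_0$ and is not live.
\item Suppose $v$ has color $Q_q$ and $q$ is not halting. Let the instruction of $q$, applied to the counter values $a_1(v),a_2(v)$, lead to state $q'$ and change the counters by $\delta_1,\delta_2$. Then, at $v$,
\[
\Out\mathit{live}=\Out(\mathit{live}\wedge Q_{q'})=1,\qquad
\Out a_0=a_0+1,\qquad
\Out a_j=a_j+\delta_j\quad(j=1,2).
\]
\end{enumerate}
The triple $(q',\delta_1,\delta_2)$ depends only on $q$ and on which counters are zero. So (3) is a finite Boolean combination of linear equations.

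\case{Suppose all vertices of a graph are accepted.}
Say that a vertex \emph{represents} $(q,c_1,c_2)$ at time $t$ if it has color $Q_q$ and $(a_0,a_1,a_2)=(t,c_1,c_2)$. By (1) and (2), some vertex represents the initial configuration at time $0$. Suppose $v$ represents a non-halting configuration at time $t$. Only live vertices contribute to $\Out a_j$. So by (3), the unique live out-neighbor of $v$ represents the successor at time $t+1$. Different times require different vertices, and the graph is finite. Hence the machine halts.

\case{Suppose the machine halts.}
Let its run be $(q_t,c_{1,t},c_{2,t})_{0\le t\le T}$, and put $c_{0,t}=t$. Take a directed path $v_0\to\dots\to v_T$. Give $v_t$ the color $Q_{q_t}$, and give $v_0$ the color $S$ as well. For each $t$ and $j$, add $c_{j,t}$ fresh out-neighbors of $v_t$ with color $C_j$. Finally, add an edge from every vertex to $v_0$. The live vertices are exactly $v_1,\dots,v_T$, and every vertex satisfies (1)--(3).
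\end{proof}

\subsection{Undecidability with incoming or global aggregation}\label{sec:diophantine}

The reductions of~\cite{BLT} for ReLU and truncated ReLU can be carried out with $z$ and $\iota$ alone. We give compact versions that treat both verification problems together.

\begin{theorem}\label{thm:dioph}
Satisfiability and universal satisfiability of $\sigma$-GNNs are undecidable. If $\sigma$ is not eventually constant, they are undecidable already for $\cO\sigma$-GNNs and for $\cL\sigma$-GNNs.
\end{theorem}

\begin{proof}
By~\cite{Mat}, solvability over $\N$ is undecidable for systems of equations of the forms $x_i=1$, $x_i=x_j+x_l$ and $x_i=x_jx_l$. We may assume that $x_1=1$ is among the equations. Use a color $X_i$ for each variable, and colors $P_t,Q_t$ for each product equation $t$, written $x_i=x_jx_l$.

We build three GNNs. Each accepts a vertex only if the system is solvable. If it is solvable, each accepts all vertices of some undirected graph.

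\case{Unrestricted GNNs.}
Put $n_i=\All X_i$. Accept if the $n_i$ satisfy the linear equations and, for each $t$:
\begin{enumerate}
\item $\All P_t=n_l$, and every vertex of color $P_t$ has $\Out Q_t=n_j$;
\item $\All Q_t=n_i$, and every vertex of color $Q_t$ has $\In P_t=1$.
\end{enumerate}
A statement about every vertex is checked by counting its violations with $\All$. Only Boolean signals are stored, so $z$ suffices. Counting the edges from $P_t$ to $Q_t$ in two ways gives $n_i=n_jn_l$.

Conversely, given a solution $x$, take $x_i$ isolated vertices of color $X_i$ for each $i$. For each $t$, add $x_l$ disjoint stars, each with a center of color $P_t$ and $x_j$ leaves of color $Q_t$.

\case{Outgoing-only GNNs.}
Replace (2) by the conditions that $\All\Out Q_t=n_i$ and that every vertex outside $P_t$ has $\Out Q_t=0$. This uses $\iota$ in place of $\In$. Again $n_i=n_jn_l$, and the same graph is a witness.

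\case{Local GNNs.}
Put $n_i=\Out X_i$, $b_i=\In n_i$, $q_t=\Out Q_t$ and $\varphi=\ind{\sum_in_i\ne0}$. Call a vertex \emph{correct} if $\In\varphi=1$ there and, for each $t$, it has $q_t=b_j$ when its color is $P_t$ and $q_t=0$ otherwise. Call $v$ \emph{good} if:
\begin{itemize}
\item all its out-neighbors are correct;
\item the numbers $n_i(v)$ satisfy the linear equations;
\item $\Out P_t(v)=n_l(v)$ and $\Out q_t(v)=n_i(v)$ for each $t$.
\end{itemize}
Accept a vertex if a good vertex is reachable from it in at most two steps.

Let $v$ be good. Then $n_1(v)=1$, so $\varphi(v)=1$. For each out-neighbor $u$, the vertex $v$ is therefore the only in-neighbor with $\varphi=1$, and $b_j(u)=n_j(v)$. It follows that $n_i(v)=\Out q_t(v)=n_j(v)\,n_l(v)$.

Conversely, take the witness graph above and add an uncolored vertex $v$ adjacent to all $X_i$-vertices and all star centers. Only $v$ has $\varphi=1$, and $v$ is good. Every vertex is within distance two of $v$.
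\end{proof}

\subsection{The decidable cases}\label{sec:decidable}

The \emph{$\ell$-history} of a vertex is the tuple $(\xi^{(0)},\dots,\xi^{(\ell)})$ of its features. If the features of one layer have a common denominator, then the arguments of $\sigma$ in the next layer lie in $\frac1n\Z$ for a computable $n$. On $\frac1n\Z$, the function $\sigma$ consists of two rational affine maps and finitely many computable rational values.

By induction, each layer has a computable common denominator that is valid for all graphs. After scaling by these denominators, each layer's update rule is definable in Presburger arithmetic. If $\sigma$ is eventually constant, we can also compute a finite set that contains all feature vectors of layers $0,\dots,L-1$.

\begin{theorem}\label{thm:ol}
Satisfiability of $\cO\cL\sigma$-GNNs is decidable.
\end{theorem}

\begin{proof}
We follow the argument of~\cite{BLT} for piecewise linear activations. Let $H_\ell$ be the set of $\ell$-histories that occur in some graph. A tuple $(h_0,\dots,h_{\ell+1})$ lies in $H_{\ell+1}$ exactly when $h_0$ is Boolean and there is a finite, possibly empty, sum $(s_0,\dots,s_\ell)$ of elements of $H_\ell$ such that each $h_{t+1}$ results from $h_t$ and the aggregate $s_t$ by the rule of layer $t+1$.

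For necessity, sum the histories of the out-neighbors. For sufficiency, take disjoint witnesses for the summands and add a new vertex with an edge to each of them. This changes no feature of an old vertex.

The Presburger-definable sets are effectively the semilinear sets~\cite{GS}, and the set of finite sums of elements of a semilinear set is effectively semilinear. So we can compute a definition of $H_L$ and test whether it contains an accepting history.
\end{proof}

\begin{theorem}\label{thm:og}
If $\sigma$ is eventually constant, satisfiability and universal satisfiability of $\cO\sigma$-GNNs are decidable.
\end{theorem}

\begin{proof}
Replace the output by the acceptance bit. Then all $L$-histories lie in a computable finite set $H$ of tuples $h$ with Boolean $h_0$. For $h,h'\in H$, introduce variables $x_h$ and $x_{h,h'}$ over $\N$. Require $\sum_hx_h\ge1$ and $x_{h,h'}\le x_{h'}$. Whenever $x_h>0$, require for each $\ell$ that $h_\ell$ results from $h_{\ell-1}$ by the rule of layer $\ell$, using the local aggregate $\sum_{h'}x_{h,h'}h'_{\ell-1}$ and the global aggregate $\sum_{h'}x_{h'}h'_{\ell-1}$. These are Presburger conditions.

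A graph gives a solution. Let $x_h$ count the vertices with history $h$, and read the $x_{h,h'}$ off the out-neighbors of one such vertex.

Conversely, given a solution, create a class of $x_h$ vertices with colors $h_0$ for each $h$. Give each of them exactly $x_{h,h'}$ out-neighbors in class $h'$. By induction on the layers, the vertices of class $h$ have history $h$.

It remains to ask whether there is a solution in which some, or every, $h$ with $x_h>0$ is accepting.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:discuss}

For admissible activations, decidability depends only on the shape of $\sigma$ at infinity. Boundedness does not help: the sigmoid is undecidable in an architecture where ReLU is decidable. In consequence, the method of~\cite{BLT} cannot extend to the sigmoid. Even local outgoing-only sigmoid GNNs have no effective translation into a logic with decidable finite satisfiability. The proof relies on exact arithmetic, and with quantized arithmetic verification is decidable~\cite{CSST}.

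Some regularity hypothesis is necessary. The function $\lfloor x\rfloor$ is monotone and not eventually affine. Yet it is Presburger-definable on each $\frac1n\Z$, so the proof of Theorem~\ref{thm:ol} decides satisfiability for its local outgoing-only GNNs. Thus Theorem~\ref{thm:gap} is false without tameness.

We have not classified three kinds of activation: affine functions, which give purely linear networks; oscillating functions such as $\sin$; and eventually affine functions that take irrational values at rational points. We also do not know the least number of layers for which sigmoid GNNs are undecidable.

\appendix
\section{Results for undirected graphs}

On undirected graphs $\Out$ and $\In$ coincide, so only the distinction between local and global aggregation remains.

\begin{theorem}
Let $\sigma$ be admissible, and consider satisfiability and universal satisfiability over undirected graphs. For local $\sigma$-GNNs, each problem is decidable if and only if $\sigma$ is eventually constant. With global readout, both are undecidable.
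\end{theorem}

\begin{proof}
Decidability is the result quoted from~\cite{BLT}. In Theorems~\ref{thm:gap} and~\ref{thm:dioph}, a negative instance gives a GNN that accepts no vertex of any graph. A positive instance gives a GNN that accepts all vertices of an undirected graph. The same reductions therefore prove undecidability over undirected graphs.
\end{proof}

\end{document}
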